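\documentclass[11pt]{article}
\usepackage{amsthm, amsmath, amssymb, booktabs}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newenvironment{poc}{\begin{proof}[Proof of the claim]}{\end{proof}}

\newcommand*{\abs}[1]{\lvert#1\rvert}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\eps}{\varepsilon}
\newcommand{\VC}{\operatorname{VC}}

\title{The VC-dimension of $k$-fold unions:\\ Sharp asymptotics and a characterization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $M(d,k)$ be the largest VC-dimension of the family of $k$-fold unions of a set system of VC-dimension at most $d$. Blumer, Ehrenfeucht, Haussler, and Warmuth proved in 1989 that $M(d,k)\le 2dk\log_{2}(3k)$. Eisenstat and Angluin, and then Eisenstat, showed that this is tight up to a constant factor for $d\ge2$. In this paper, we determine $M(d,k)$ asymptotically as $k\to\infty$, uniformly in $d\ge2$:
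\[
M(d,k)=(d-1)k\log_{2}k+O(dk\log\log k).
\]

We also determine the order of growth for each individual set system. Up to absolute constant factors, the VC-dimension of its $k$-fold unions equals the worst-case size of its smallest $(1/k)$-nets. Hence this dimension is $O(k)$ if and only if the system admits $\eps$-nets of size $O(1/\eps)$. As consequences, unions of $k$ axis-parallel rectangles in the plane, or of $k$ axis-parallel boxes in $\R^{3}$, have VC-dimension $\Theta(k\log\log k)$, and the full factor $\log k$ cannot be avoided even for unions of lines in the plane.
\end{abstract}

\section{Introduction}

The Sauer--Shelah lemma \cite{Sauer,Shelah} says that a set system of bounded VC-dimension has only polynomially many traces on a finite set. One of its most frequently used consequences is that bounded VC-dimension survives Boolean operations. This is how one controls polyhedra in terms of halfspaces, or clusterings in terms of balls. The basic quantitative question is how fast the dimension grows when $k$ sets are combined by unions.

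Let $(X,\cR)$ be a set system, whose members $R\in\cR$ we call \emph{ranges}. A finite set $Y\subseteq X$ is \emph{shattered} if each of its subsets is a \emph{trace} $R\cap Y$ with $R\in\cR$, and $\VC(\cR)$ is the supremum of the sizes of shattered sets. Let $\cR^{k\cup}$ consist of all unions of at most $k$ ranges, and put
\[
u_{\cR}(k)=\VC(\cR^{k\cup}),\qquad M(d,k)=\max\{u_{\cR}(k):\VC(\cR)\le d\}.
\]
We count the empty set as a union of no ranges. Excluding it would change $u_{\cR}(k)$ by at most one. By passing to complements, everything below can also be stated for $k$-fold intersections. Throughout, $\log$ denotes the logarithm to base $2$.

The study of these functions goes back to Blumer, Ehrenfeucht, Haussler, and Warmuth \cite{BEHW}, who proved $M(d,k)\le2dk\log(3k)$. Reyzin \cite{Reyzin} posed the problem of finding the asymptotic behavior of $M(d,k)$ and gave examples with $u_{\cR}(k)=\frac{8}{5}dk$. Eisenstat and Angluin \cite{EA} used a random construction to prove $M(d,k)=\Omega(dk\log k)$ for $d\ge5$, and showed that the growth is linear for $d=1$. Eisenstat \cite{Eisenstat} extended their lower bound to all $d\ge2$. For specific systems the picture is less uniform. The growth is linear for halfplanes \cite{BEHW} and for halfspaces in $\R^{3}$ \cite{DG}. The case of halfspaces in $\R^{d}$, $d\ge4$, stayed open for thirty years, until Csik\'{o}s, Mustafa, and Kupavskii \cite{CMK} showed that the order is $dk\log k$. Two questions remain from this line of work. What is the true leading term of $M(d,k)$? And which set systems need the logarithmic factor?

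Our first theorem answers the first question.

\begin{theorem}\label{thm:sharp}
There is an absolute constant $c$ such that, for all $d\ge2$ and $k\ge4$,
\[
\bigl|M(d,k)-(d-1)k\log k\bigr|\le c\,dk\log\log k.
\]
\end{theorem}

In particular, $M(d,k)=(1+o(1))(d-1)k\log k$ as $k\to\infty$, however $d\ge2$ varies with $k$. The coefficient $d-1$ also accounts for the exceptional behavior at $d=1$. The upper bound is the counting argument of \cite{BEHW}, with the order of the $k$ ranges ignored. The substance of the theorem is the lower bound, which says that this count loses almost nothing. We construct systems in which \emph{every} subset of an $n$-point set is a union of so few ranges that listing them takes only $(1+o(1))n$ bits. The earlier constructions \cite{Eisenstat,EA} are also random, as is the lower bound of Koml\'{o}s, Pach, and Woeginger \cite{KPW} for $\eps$-nets. To reach the exact leading term, we use ranges of many different sizes, allow the ranges in a union to overlap heavily, and select them by a potential that measures the information still to be encoded.

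We next turn to the second question. Given a nonempty finite set $P\subseteq X$, a subset $N\subseteq P$ is an \emph{$\eps$-net} of $P$ if it meets every range $R$ with $\abs{R\cap P}\ge\eps\abs{P}$. Let $\nu_{\cR}(k)$ be the least integer such that every such $P$ has a $(1/k)$-net of at most this size. The $\eps$-net theorem \cite{HW,KPW} gives $\nu_{\cR}(k)=O(dk\log k)$ when $\VC(\cR)\le d$, which is the same expression as in the bound for unions. Our second theorem shows that the two quantities agree system by system.

\begin{theorem}\label{thm:nets}
There are positive absolute constants $c_{1},c_{2}$ such that, for every set system $(X,\cR)$ of finite VC-dimension and every integer $k\ge2$,
\[
c_{1}\,\nu_{\cR}(k)\le u_{\cR}(k)\le c_{2}\,\nu_{\cR}(k).
\]
In particular, $u_{\cR}(k)=O(k)$ if and only if $\cR$ admits $\eps$-nets of size $O(1/\eps)$.
\end{theorem}

The constants do not depend on $\VC(\cR)$. The right-hand inequality is a short observation, and the main point is the left-hand one. It says that large shattered sets are the only obstruction to small nets. A connection between the two problems was already visible in \cite{CMK}, where the shattered set is extracted from a particular $\eps$-net construction of Kupavskii, Mustafa, and Pach \cite{KMP}. Theorem~\ref{thm:nets} needs no information about the construction, so any lower bound for nets can be used as a black box. Bounds for nets in terms of other parameters of the system can be found in \cite{CGKS,KZ,Varadarajan}.

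Let us record what this gives for some basic geometric ranges.

\begin{corollary}\label{cor:geometry}
If $\cR$ is the family of axis-parallel rectangles in $\R^{2}$, or of axis-parallel boxes in $\R^{3}$, then $u_{\cR}(k)=\Theta(k\log\log k)$. If $\cR$ is the family of lines in $\R^{2}$, then $u_{\cR}(k)\le(1+o(1))k\log k$, and there is a constant $c>0$ such that $u_{\cR}(k)\ge ck\log k$ for infinitely many $k$.
\end{corollary}

Thus the growth can lie strictly between $k$ and $k\log k$, and this already happens for rectangles. For lines, the exact values at $k=2$ and $k=3$ were found by Eleftheriou, Papadopoulos, and Westhead \cite{EPW}. The following table places the new bounds next to the earlier ones.

\begin{center}
\small
\textbf{The VC-dimension of $k$-fold unions}\par\smallskip
\renewcommand{\arraystretch}{1.18}
\begin{tabular}{@{}lll@{}}
\toprule
Ranges & Reference & Bound\\
\midrule
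Worst case, VC-dimension $d$ & \cite{BEHW} & at most $2dk\log(3k)$\\
Worst case, VC-dimension $d\ge2$ & \cite{Eisenstat,EA} & $\Omega(dk\log k)$\\
Worst case, VC-dimension $d\ge2$ & Theorem~\ref{thm:sharp} & $(1+o(1))(d-1)k\log k$\\
\midrule
Any given system $\cR$ & Theorem~\ref{thm:nets} & $\Theta(\nu_{\cR}(k))$\\
Halfspaces in $\R^{2}$ and $\R^{3}$ & \cite{BEHW,DG} & $\Theta(k)$\\
Halfspaces in $\R^{d}$, $d\ge4$ & \cite{CMK} & $\Theta(dk\log k)$\\
Axis-parallel boxes in $\R^{2}$ and $\R^{3}$ & Corollary~\ref{cor:geometry} & $\Theta(k\log\log k)$\\
Lines in $\R^{2}$ & Corollary~\ref{cor:geometry} & $\Theta(k\log k)$ for infinitely many $k$\\
\bottomrule
\end{tabular}
\end{center}

We do not determine the second-order term of $M(d,k)$, nor its leading term when $k$ is fixed and $d\to\infty$. We have made no attempt to optimize the absolute constants.

\section{Some auxiliary results}\label{sec:auxiliary}

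This section lists the known facts that we use. The proofs of the two theorems rely only on the first subsection.

\subsection{Counting and concentration tools}

If $s\ge1$ and $m\ge0$ are integers and $N\ge\max\{m,s\}$ is real, then
\begin{equation}\label{eq:binomial}
\sum_{j=0}^{s}\binom{m}{j}\le\sum_{j=0}^{s}\frac{N^{j}}{j!}\le\Bigl(\frac{N}{s}\Bigr)^{s}\sum_{j=0}^{s}\frac{s^{j}}{j!}\le\Bigl(\frac{eN}{s}\Bigr)^{s}.
\end{equation}
Together with this estimate, the Sauer--Shelah lemma takes the following form.

\begin{lemma}[\cite{Sauer,Shelah}]\label{lem:sauer}
Let $m\ge v\ge1$ be integers. A set system of VC-dimension at most $v$ has at most $(em/v)^{v}$ distinct traces on an $m$-point set.
\end{lemma}

We use the classical bound for unions only to change $k$ by a constant factor. The next statement is that bound applied to the system $\cR^{k\cup}$, whose $j$-fold unions form $\cR^{jk\cup}$.

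\begin{lemma}[\cite{BEHW}]\label{lem:behw}
For every set system $\cR$ and all positive integers $j,k$, one has $u_{\cR}(jk)\le2j\log(3j)\,u_{\cR}(k)$.
\end{lemma}

We also need Hoeffding's inequality for random signs.

\begin{lemma}[\cite{Hoeffding}]\label{lem:hoeffding}
If $\xi$ is a sum of at most $m$ independent uniform random signs and $\Delta>0$, then $\Pr(\abs{\xi}>\Delta)\le2\exp(-\Delta^{2}/(2m))$.
\end{lemma}

\subsection{Nets for geometric ranges}

The remaining three results enter only in Corollary~\ref{cor:geometry}. The first two, due to Aronov, Ezra, and Sharir and to Pach and Tardos, concern boxes.

\begin{lemma}[\cite{AES}]\label{lem:aes}
For all sufficiently small $\eps>0$, every finite set in $\R^{2}$ or $\R^{3}$ has an $\eps$-net of size $O(\frac{1}{\eps}\log\log\frac{1}{\eps})$ with respect to axis-parallel boxes.
\end{lemma}

\begin{lemma}[\cite{PT}]\label{lem:pt}
For all sufficiently small $\eps>0$, there is a finite set in $\R^{2}$ all of whose $\eps$-nets with respect to axis-parallel rectangles have size $\Omega(\frac{1}{\eps}\log\log\frac{1}{\eps})$.
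\end{lemma}

The third is a recent theorem of Hoshen and Samotij.

\begin{lemma}[\cite{HS}]\label{lem:hs}
There is a constant $c>0$ such that, for arbitrarily small $\eps>0$, some finite set in $\R^{2}$ has no $\eps$-net with respect to lines of size less than $\frac{c}{\eps}\log\frac{1}{\eps}$.
\end{lemma}

\section{The sharp bound}\label{sec:sharp}

\subsection{Overview of the proof}

Suppose that $\cR^{k\cup}$ shatters $n$ points. There are roughly $n^{d}$ traces, so an unordered list of $k$ traces carries about $k\log(n^{d}/k)$ bits. When $k$ is close to $n$ on a logarithmic scale, this is about $(d-1)\log n$ bits per trace. The lists must describe all $2^{n}$ subsets, and the upper bound follows.

For the lower bound, call a family of subsets of $[n]$ a \emph{$d$-packing} if any two distinct members share at most $d-1$ points. A $d$-packing has VC-dimension at most $d$. Indeed, to shatter a set of $d+1$ points, we would need one member containing all of them and another containing exactly $d$ of them.

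We build a random $d$-packing of nearly $n^{d}$ small sets, and cover a prescribed $Z\subseteq[n]$ greedily by members contained in $Z$. If $U\subseteq Z$ is the part not yet covered, then the remaining task is to distinguish $U$ from $[n]\setminus Z$. This takes about $\log\binom{\abs{U}+n-\abs{Z}}{\abs{U}}$ bits. We show that a random range supplies $B$ of these bits with probability about $2^{-B}$. For $B$ slightly below $(d-1)\log n$, we therefore expect many more than $n$ suitable ranges, which allows a union bound over all pairs $(U,Z)$. The greedy procedure then ends after about $n/B$ steps.

\subsection{The counting bound}

\begin{lemma}\label{lem:upper}
For all $d\ge2$ and $k\ge4$, one has $M(d,k)\le(d-1)k\log k+dk(\log\log k+6)$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:upper}]
Let $\VC(\cR)\le d$, and let $\cR^{k\cup}$ shatter a set of $n=xdk$ points. We may assume $x\ge1$. By Lemma~\ref{lem:sauer}, $\cR$ has at most $N=(exk)^{d}$ traces on this set, and $N\ge k$. Every subset is the union of a set of at most $k$ traces, so \eqref{eq:binomial} gives $2^{n}\le(eN/k)^{k}$. Taking logarithms and dividing by $dk$, we obtain
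\[
x\le\Bigl(1-\frac{1}{d}\Bigr)\log k+\log x+3.
\]
Since $\log x\le\frac{x}{2}+1$, this implies $x\le2\log k+8\le6\log k$. Hence $\log x\le\log\log k+3$. Substituting this into the displayed inequality proves the lemma.
\end{proof}

\subsection{A random packing}

In this subsection and the next, $n_{0}$ is a sufficiently large absolute constant, $n\ge n_{0}$, and $2\le d\le\log n$. Put
\[
L=\log n,\qquad g=\Bigl\lceil\frac{n}{L^{3}}\Bigr\rceil,\qquad B=(d-1)(L-48\log L).
\]
By the choice of $n_{0}$, we have $L^{5}\le g\le2n/L^{3}$ and $1\le B\le L^{2}-L$. For $U\subseteq Z\subseteq[n]$, define the potential
\[
\Psi_{Z}(U)=\log\binom{\abs{U}+n-\abs{Z}+g}{\abs{U}}.
\]
The extra term $g$ ensures that each point of $U$ contributes a noticeable amount even when $Z$ is almost all of $[n]$.

\begin{lemma}\label{lem:packing}
There is a $d$-packing $\cF$ on $[n]$ with the following property. Whenever $U\subseteq Z\subseteq[n]$ and $\abs{U}\ge2g$, some $S\in\cF$ satisfies
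\begin{equation}\label{eq:progress}
S\subseteq Z\qquad\text{and}\qquad\Psi_{Z}(U\setminus S)\le\Psi_{Z}(U)-B.
\end{equation}
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:packing}]
Put $T=\lfloor2L^{8}\rfloor\le n$ and $N=\lfloor(n/L^{17})^{d}\rfloor$. We perform $N$ trials. In each trial we choose, independently of each other and of all earlier trials, a uniformly random ordering $\pi$ of $[n]$ and a uniformly random integer $t\in[T]$. Let $S$ consist of the first $t$ points of $\pi$. We \emph{accept} $S$ if it shares at most $d-1$ points with every previously accepted set. The accepted sets form a $d$-packing $\cF$.

Fix $U\subseteq Z\subseteq[n]$ with $\abs{U}\ge2g$. Write
\[
Q=[n]\setminus Z,\qquad u=\abs{U},\qquad w=\abs{Q}+g,
\]
and note that $g\le w\le n$. Deleting any $j$ points from $U$ lowers $\Psi_{Z}$ by exactly $\log\rho_{j}$, where
\[
\rho_{j}=\prod_{i=0}^{j-1}\frac{u-i+w}{u-i}.
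\]
We first decide how many points of $U$ the desired set should contain.

\begin{claim}\label{claim:j}
There is an integer $j$ with $1\le j\le L^{5}$ and $2^{B}\le\rho_{j}\le2L^{3}\cdot2^{B}$.
\end{claim}

\begin{poc}
For $0\le i\le L^{5}$, we have $g\le u-i\le n$. Hence
\[
2^{1/L^{3}}\le1+\frac{1}{L^{3}}\le1+\frac{w}{u-i}\le1+L^{3}\le2L^{3}.
\]
Since $\lceil BL^{3}\rceil\le L^{5}$, the lower estimate shows that $\rho_{j}\ge2^{B}$ for some $j\le L^{5}$. Take the least such $j$. It is positive because $\rho_{0}=1$, and the upper estimate gives $\rho_{j}\le2L^{3}\rho_{j-1}\le2L^{3}\cdot2^{B}$.
\end{poc}

Fix this $j$. Call a trial \emph{successful} if its set $S$ is accepted, $S\subseteq Z$, and $\abs{S\cap U}=j$. Such a set satisfies \eqref{eq:progress}.

\begin{claim}\label{claim:success}
Conditioned on any outcome of the earlier trials, a trial is successful with probability at least $p=2^{-B}/(8L^{11})$.
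\end{claim}

\begin{poc}
Put $m=\abs{U\cup Q}$, so that $u\le m\le n$. Let $z$ be the $j$-th point of $U\cup Q$ in the ordering $\pi$, and let $S^{*}$ be the initial segment of $\pi$ ending with $z$. Let $E$ be the event that the first $j$ points of $U\cup Q$ all belong to $U$. On this event, $S^{*}\subseteq Z$ and $\abs{S^{*}\cap U}=j$. By Claim~\ref{claim:j},
\[
\Pr(E)=\prod_{i=0}^{j-1}\frac{u-i}{u-i+\abs{Q}}\ge\frac{1}{\rho_{j}}\ge\frac{2^{-B}}{2L^{3}}.
\]

We can generate $\pi$ by first ordering $U\cup Q$ and then inserting the points of $Z\setminus U$ one by one, each into a uniformly random gap. The insertions may be made in any fixed order, and $E$ depends only on the first stage. Thus, given $E$, each point of $Z\setminus U$ precedes $z$ with probability $j/(m+1)$. It follows that
\[
\mathbb{E}\bigl[\abs{S^{*}}\bigm|E\bigr]=j+\frac{(n-m)j}{m+1}=\frac{j(n+1)}{m+1}\le\frac{jn}{u}\le\frac{L^{8}}{2}.
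\]
By Markov's inequality, $\Pr(\abs{S^{*}}>T\mid E)\le\frac14$.

Next, fix a $d$-point set $D\subseteq[n]$. If $D$ meets $Q$, then $D\not\subseteq S^{*}$ on $E$. Otherwise, put $a=\abs{D\cap U}$. Given $E$, the set $S^{*}\cap U$ is a uniformly random $j$-subset of $U$, so it contains $D\cap U$ with probability at most $(j/u)^{a}$. Now insert the $d-a$ points of $D\setminus U$ before all other points of $Z\setminus U$. If the first $i-1$ of them precede $z$, then the next one precedes $z$ with probability $(j+i-1)/(m+i)\le(j+d)/u$. Using $j+d\le2L^{5}$ and $u\ge2n/L^{3}$, we obtain
\[
\Pr(D\subseteq S^{*}\mid E)\le\Bigl(\frac{j+d}{u}\Bigr)^{d}\le\Bigl(\frac{L^{8}}{n}\Bigr)^{d}.
\]
The previously accepted sets have at most $NT^{d}$ subsets of size $d$ in total. Given $E$, the probability that $S^{*}$ contains one of these subsets is therefore at most
\[
NT^{d}\Bigl(\frac{L^{8}}{n}\Bigr)^{d}\le\Bigl(\frac{2}{L}\Bigr)^{d}\le\frac14.
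\]

Hence, with probability at least $\Pr(E)/2$, the event $E$ occurs, $\abs{S^{*}}\le T$, and $S^{*}$ shares at most $d-1$ points with each accepted set. In that case the trial is successful if $t=\abs{S^{*}}$. Since $t$ is independent of $\pi$, the success probability is at least $\Pr(E)/(2T)\ge p$.
\end{poc}

As $48(d-1)\ge24d$, we have $2^{-B}\ge L^{24d}/n^{d-1}$. Also $N\ge\frac12(n/L^{17})^{d}$. Therefore
\[
Np\ge\frac{nL^{7d-11}}{16}\ge\frac{nL^{3}}{16}\ge2n.
\]
By Claim~\ref{claim:success}, the probability that no trial is successful for the pair $(U,Z)$ is at most $(1-p)^{N}\le e^{-2n}$. There are at most $3^{n}$ such pairs, and $3^{n}e^{-2n}<1$. Thus some outcome of the trials contains a successful trial for every pair, which proves the lemma.
\end{proof}

\subsection{Covering every subset}

\begin{lemma}\label{lem:cover}
There is a set system on $[n]$ of VC-dimension at most $d$, containing the empty set, in which every subset of $[n]$ is a union of at most
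\[
\frac{n}{(d-1)(\log n-49\log\log n)}
\]
ranges.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:cover}]
Take the family from Lemma~\ref{lem:packing}, and add the empty set and all singletons. Since $d\ge2$, the result is still a $d$-packing, so its VC-dimension is at most $d$.

Fix $Z\subseteq[n]$ and start with $U=Z$. As long as $\abs{U}\ge2g$, choose a set $S$ satisfying \eqref{eq:progress} and replace $U$ by $U\setminus S$. The potential is nonnegative, and its initial value is $\log\binom{n+g}{\abs{Z}}\le n+g$. Hence at most $(n+g)/B$ sets are chosen. We cover the fewer than $2g$ remaining points by singletons. All sets used are contained in $Z$, so their union is exactly $Z$. Since $B\ge1$ and $gB\le2n/L$, their number is at most
\[
\frac{n+g}{B}+2g\le\frac{n+3gB}{B}\le\frac{n(1+6/L)}{(d-1)(L-48\log L)}\le\frac{n}{(d-1)(L-49\log L)},
\]
where the last step uses $\log L\ge6$.
\end{proof}

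\subsection{Completing the proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Since $\log\log k\ge1$, Lemma~\ref{lem:upper} gives the upper bound. For bounded $k$, the lower bound is trivial once $c$ is large enough. We may thus assume that $k$ exceeds a large absolute constant. Put $\lambda=\log k-49\log\log k\ge1$ and $d_{0}=\lfloor\log k\rfloor\ge4$.

Let $s=\lceil d/d_{0}\rceil$, and write $d=d_{1}+\cdots+d_{s}$ with integers $d_{i}$ that are as equal as possible. Then $2\le d_{i}\le d_{0}$ for every $i$. Indeed, this is clear for $s=1$, and for $s\ge2$ it follows from $d_{0}/2\le d/s\le d_{0}$.

Put $n_{i}=\lfloor(d_{i}-1)k\lambda\rfloor$. Then $n_{i}\ge k\ge n_{0}$ and $d_{i}\le\log n_{i}$. The function $x-49\log x$ is increasing for large $x$, so $\log n_{i}-49\log\log n_{i}\ge\lambda$. By Lemma~\ref{lem:cover}, there is a system $\cR_{i}$ of VC-dimension at most $d_{i}$ on an $n_{i}$-point set $X_{i}$ in which every subset is a union of at most $k$ ranges. Because $\emptyset\in\cR_{i}$, we may always use a list of exactly $k$ ranges.

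Take the sets $X_{i}$ to be disjoint, and define
\[
\cR=\{R_{1}\cup\cdots\cup R_{s}:R_{i}\in\cR_{i}\text{ for every }i\in[s]\}.
\]
If $\cR$ shatters $Y$, then $\cR_{i}$ shatters $Y\cap X_{i}$ for each $i$. Hence $\VC(\cR)\le d$. Merging the $s$ lists term by term shows that $\cR^{k\cup}$ shatters $X_{1}\cup\cdots\cup X_{s}$. Finally, $s-1\le d/d_{0}\le2d/\log k$ and $s\le d$, so
\[
M(d,k)\ge\sum_{i=1}^{s}n_{i}\ge(d-s)k\lambda-s\ge(d-1)k\log k-49dk\log\log k-3dk.
\]
This proves the theorem.
\end{proof}

\section{Unions and nets}\label{sec:nets}

Throughout this section, $\cR$ is a fixed system of finite VC-dimension, and we write $u=u_{\cR}$ and $\nu=\nu_{\cR}$. Both functions are nondecreasing. If every range is empty, then both vanish, so we assume that some range is nonempty. Then $u(k)\ge1$ for all $k$.

\subsection{Overview of the proof}

A shattered set has no small net, because the complement of the net must be covered by few ranges, each of which avoids the net. This gives one direction.

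For the other direction, we halve the point set repeatedly by low-discrepancy colorings, as in \cite{MWW}. Halving alone cannot give the result, because eventually some large ranges receive far less than their share of the points. We repair these ranges by retaining extra points, an idea that also appears in quasi-uniform sampling \cite{CGKS,Varadarajan}. The new step is the bound on the cost of the repair. We select deficient ranges greedily and retain \emph{all} of their points. The retained set is then a union of $O(k)$ ranges, and it is itself deficient in proportion to its size. If the coloring has low discrepancy on unions of $O(k)$ ranges, this set must be small.

\subsection{Shattered sets have no small nets}

\begin{lemma}\label{lem:easy}
For every integer $\ell\ge1$, one has $u(\ell)\le2\nu(2\ell)$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:easy}]
Let $Y$ be a set of $n=u(\ell)$ points shattered by $\cR^{\ell\cup}$, and let $N$ be a $\frac{1}{2\ell}$-net of $Y$. The set $Y\setminus N$ is a union of at most $\ell$ traces. Each of them avoids $N$ and hence has fewer than $n/(2\ell)$ points. Therefore $\abs{Y\setminus N}\le n/2$, that is, $\abs{N}\ge n/2$.
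\end{proof}

\subsection{Halving with repair}

Fix $k\ge2$, and put $v=u(4k)$ and $x_{0}=2^{35}$.

\begin{lemma}\label{lem:halving}
Let $Y\subseteq X$ have $m\ge x_{0}v$ points, and put $\delta=(v/m)^{1/5}$. Let $t\ge m/(2k)$ be real, and let $\cH\subseteq\cR$ satisfy $\abs{R\cap Y}\ge t$ for every $R\in\cH$. Then there is a set $Y'\subseteq Y$ such that
\[
\abs{Y'}\le(1+\delta)\frac{m}{2}\qquad\text{and}\qquad\abs{R\cap Y'}\ge(1-2\delta)\frac{t}{2}\quad\text{for every }R\in\cH.
\]
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:halving}]
Put $x=m/v$ and $\Delta=2\sqrt{mv\ln(ex)}$. Since $x\ge2^{35}$, we have $4\ln(ex)\le x^{1/5}$, and thus $\Delta\le\delta^{2}m$. Also $\delta\le2^{-7}$.

For a coloring $\sigma:Y\to\{-1,1\}$ and a set $A\subseteq Y$, write $\sigma(A)=\sum_{y\in A}\sigma(y)$. By Lemma~\ref{lem:sauer}, the system $\cR^{4k\cup}$ has at most $(ex)^{v}$ traces on $Y$. By Lemma~\ref{lem:hoeffding}, the probability that a uniformly random coloring has $\abs{\sigma(A)}>\Delta$ for one of these traces is at most $2(ex)^{v}(ex)^{-2v}<1$. We may therefore fix $\sigma$ such that
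\begin{equation}\label{eq:discrepancy}
\abs{\sigma(A)}\le\delta^{2}m\quad\text{for every trace $A$ of $\cR^{4k\cup}$ on $Y$}.
\end{equation}
Let $Y^{+}=\sigma^{-1}(1)$. Replacing $\sigma$ by $-\sigma$ if necessary, we may assume $\abs{Y^{+}}\le m/2$.

Start with $W=\emptyset$. As long as some $R\in\cH$ satisfies
\begin{equation}\label{eq:deficient}
\abs{R\cap(Y^{+}\cup W)}<\Bigl(\frac12-\delta\Bigr)t,
\end{equation}
choose one such range and add the set $D=(R\cap Y)\setminus W$ to $W$.

\begin{claim}\label{claim:repair}
Each added set $D$ satisfies $\abs{D}>t/2$ and $\sigma(D)<-2\delta\abs{D}$.
\end{claim}

\begin{poc}
Let $a=\abs{R\cap W}$ just before $D$ is added. Then $a+\abs{D}=\abs{R\cap Y}\ge t$, and \eqref{eq:deficient} gives
\[
a+\abs{D\cap Y^{+}}<\Bigl(\frac12-\delta\Bigr)t\le\Bigl(\frac12-\delta\Bigr)(a+\abs{D}).
\]
The first inequality shows that $a<t/2$, so $\abs{D}>t/2$. Comparing the two ends gives $\abs{D\cap Y^{+}}<(\frac12-\delta)\abs{D}$. Hence $\sigma(D)=2\abs{D\cap Y^{+}}-\abs{D}<-2\delta\abs{D}$.
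\end{poc}

The added sets are pairwise disjoint subsets of $Y$. By Claim~\ref{claim:repair}, the procedure stops after at most $2m/t\le4k$ steps. The final set $W$ is the trace of the union of the chosen ranges, so \eqref{eq:discrepancy} applies to it. Summing the second inequality of Claim~\ref{claim:repair} over all steps, we obtain
\[
2\delta\abs{W}\le-\sigma(W)\le\delta^{2}m.
\]
Thus $\abs{W}\le\delta m/2$, and $Y'=Y^{+}\cup W$ has at most $(1+\delta)m/2$ points. Since the procedure has stopped, no range in $\cH$ satisfies \eqref{eq:deficient}. This is the second required property.
\end{proof}

\subsection{Completing the proof}

\begin{proof}[Proof of Theorem~\ref{thm:nets}]
Let $\ell=\lfloor k/2\rfloor$, so that $2\ell\le k\le3\ell$. Lemmas~\ref{lem:behw} and~\ref{lem:easy} give
\[
u(k)\le u(3\ell)\le20u(\ell)\le40\nu(2\ell)\le40\nu(k).
\]

For the reverse inequality, fix a nonempty finite set $P\subseteq X$, and let $\cH$ consist of the ranges $R$ with $\abs{R\cap P}\ge\abs{P}/k$. We construct sets $P=Y_{0}\supseteq Y_{1}\supseteq\cdots$ and positive reals $t_{0},t_{1},\ldots$ such that
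\begin{equation}\label{eq:invariant}
\abs{Y_{i}}\le2kt_{i}\qquad\text{and}\qquad\abs{R\cap Y_{i}}\ge t_{i}\quad\text{for every }R\in\cH.
\end{equation}
Start with $t_{0}=\abs{P}/k$. If $\abs{Y_{i}}<x_{0}v$, we stop. Otherwise, put $\delta_{i}=(v/\abs{Y_{i}})^{1/5}\le2^{-7}$, let $Y_{i+1}$ be the set given by Lemma~\ref{lem:halving} for $Y_{i}$ and $t_{i}$, and set $t_{i+1}=(1-2\delta_{i})t_{i}/2$. The second condition in \eqref{eq:invariant} then holds for $i+1$.

To verify the first condition, note that each step multiplies the size of the set by at most $\frac{9}{16}$. Hence $\delta_{j}\le(\frac{9}{16})^{(i-j)/5}\delta_{i}$ for $j\le i$, and so $\sum_{j=0}^{i}\delta_{j}\le10\cdot2^{-7}$. Since $\frac{1+\delta}{1-2\delta}\le1+4\delta$ for $0\le\delta\le\frac18$, it follows that
\[
\frac{\abs{Y_{i+1}}}{t_{i+1}}\le\frac{\abs{Y_{0}}}{t_{0}}\prod_{j=0}^{i}\frac{1+\delta_{j}}{1-2\delta_{j}}\le k\exp\Bigl(\frac{40}{128}\Bigr)<2k.
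\]

The sizes decrease strictly, so the construction stops at a set $Y_{i}$ with fewer than $x_{0}v$ points. As $t_{i}>0$, this set meets every range in $\cH$ and is thus a $(1/k)$-net of $P$. By Lemma~\ref{lem:behw},
\[
\nu(k)\le2^{35}u(4k)\le2^{40}u(k).
\]
The last assertion of the theorem follows by taking $k=\lceil1/\eps\rceil$.
\end{proof}

\section{Proof of Corollary~\ref{cor:geometry}}

\begin{proof}[Proof of Corollary~\ref{cor:geometry}]
For rectangles, Lemmas~\ref{lem:aes} and~\ref{lem:pt} give $\nu_{\cR}(k)=\Theta(k\log\log k)$. The same holds for boxes in $\R^{3}$: the upper bound is again Lemma~\ref{lem:aes}, and the lower bound follows by placing the set from Lemma~\ref{lem:pt} in a coordinate plane. In both cases, Theorem~\ref{thm:nets} yields $u_{\cR}(k)=\Theta(k\log\log k)$.

Now let $\cR$ be the family of lines in the plane. Two distinct lines share at most one point, so $\VC(\cR)\le2$, and Lemma~\ref{lem:upper} gives $u_{\cR}(k)\le(1+o(1))k\log k$. For each $\eps$ supplied by Lemma~\ref{lem:hs}, put $k=\lceil1/\eps\rceil$. Every $(1/k)$-net is an $\eps$-net, so $\nu_{\cR}(k)=\Omega(k\log k)$ along this unbounded set of integers. Theorem~\ref{thm:nets} gives the same lower bound for $u_{\cR}(k)$.
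\end{proof}

\end{document}
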